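# Larger than Life is RealLife sampled on a grid: a short proof of Pivato's continuum limit theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pivato proved that Larger than Life cellular automata converge, as their range grows, to an automaton on $\mathbb R^D$ called RealLife. He also proved that nondegenerate limits of their still lifes, oscillators and bugs are life forms of RealLife. We give a one-page proof of the full theorem. It rests on an exact identity: on grid configurations, the lattice rule is the continuum rule evaluated at the cell centres. The proof also gives an explicit error bound.

## 1. The theorem

We use the definitions of [3]. Let $\lambda$ be Lebesgue measure on $\mathbb R^D$, let $\|\cdot\|$ be the norm of $L^1=L^1(\mathbb R^D)$, and put $\sigma^h f(x)=f(x+h)$.

Fix a bounded, measurable, compactly supported kernel $\kappa\ge0$ with $\int\kappa=1$, and put $K=\|\kappa\|_\infty$. Fix thresholds $0<s_0\le b_0<b_1\le s_1\le1$, and put
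$$T=\{s_0,b_0,b_1,s_1\},\qquad F(t,u)=t\,\mathbf 1_{[s_0,s_1]}(u)+(1-t)\,\mathbf 1_{[b_0,b_1]}(u).$$
The **RealLife** automaton is
$$\Upsilon f=F(f,\kappa*f).$$

For $\varepsilon>0$, partition $\mathbb R^D$ into the *cells* $C_z=z+[-\varepsilon/2,\varepsilon/2)^D$, $z\in\varepsilon\mathbb Z^D$. Write $[x]$ for the centre of the cell containing $x$, and $E_\varepsilon f(x)$ for the average of $f$ over that cell. Let $\kappa_\varepsilon$ be the measure with mass $k_z=\int_{C_z}\kappa$ at each $z$, so that
$$\kappa_\varepsilon*g(x)=\sum_z k_z\,g(x-z)=\int\kappa(y)\,g(x-[y])\,dy.\tag{1}$$
The **Larger than Life** approximation to $\Upsilon$ is
$$\Upsilon_\varepsilon f=F(g,\kappa_\varepsilon*g),\qquad\text{where } g=E_\varepsilon f.$$

On $\{0,1\}$-valued functions that are constant on cells, $\Upsilon_\varepsilon$ is the Larger than Life cellular automaton with weights $k_z$. For example, the uniform kernel on $[-1,1]^D$ with $\varepsilon=2/(2R+1)$ gives the usual equal-weight rule of range $R$. Both $\Upsilon$ and $\Upsilon_\varepsilon$ map $L^1$ into itself, because $|F(t,u)|\le|t|+|u|/b_0$.

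Call $a\in L^1$ **regular** if it is $\{0,1\}$-valued and $\lambda\{x:\kappa*a(x)\in T\}=0$. The regular functions form the set denoted ${}^0\!\mathcal A^{\mathbb R^D}$ in [3].

**Theorem 1** (Pivato [3, Theorem 2.1]).

**(a)** *If $a$ is regular, then $\Upsilon_\varepsilon a\to\Upsilon a$ in $L^1$ as $\varepsilon\to0$.*

**(b)** *Let $P\ge1$, and suppose that $a,\Upsilon a,\dots,\Upsilon^{P-1}a$ are regular. Let $\varepsilon_n\to0$, let $f_n\to a$ in $L^1$, and let $v_n\to v$ in $\mathbb R^D$. If $\Upsilon_{\varepsilon_n}^Pf_n=\sigma^{Pv_n}f_n$ for all $n$, then $\Upsilon^Pa=\sigma^{Pv}a$.*

Part (b) treats bugs of period $P$. The case $v_n=v=0$ treats oscillators, and taking also $P=1$ treats still lifes. These three cases together are the assertion in [3] that $\Upsilon_{\varepsilon_n}$ "evolves to" $\Upsilon$ on the regular functions.

## 2. Previous work and what is new

Evans [1, 2] studied Larger than Life and the scaling of its life forms, and conjectured the continuum limit. Pivato proved Theorem 1 in [3] and presented the result again in [4]. Later work on continuous versions of Life, such as [5, 6, 7], concerns other models. I know of no proof of Theorem 1 other than Pivato's. I have seen only the abstract of [4], so all comparisons and numbering refer to the arXiv version of [3].

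That proof has four stages.

1. It proves convergence for regular indicators of compact sets with null boundary, using martingale theory and a count of the lattice cubes near the boundary (Lemma 2.6).
2. It shows that these indicators are dense among regular functions (Lemma 2.5), by appeal to the perturbation argument of Theorem 1.2.
3. It extends the convergence to all regular functions, using continuity of $\Upsilon$ and equicontinuity of the maps $\Upsilon_\varepsilon$.
4. It deduces (b) by propagating eventual equicontinuity through the iterates (Proposition 1.7).

We replace the first three stages by one inequality, and the fourth reduces to iterating its conclusion. For $a\in L^1$, put
$$\omega_a(\varepsilon)=\sup_{h\in[-\varepsilon,\varepsilon]^D}\|\sigma^ha-a\|,\qquad m_a(\delta)=\lambda\{x:\operatorname{dist}(\kappa*a(x),T)\le\delta\}.$$

**Theorem 2.** *Let $a,f\in L^1$ with $0\le a\le1$, and let $\varepsilon>0$. Then*
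$$\|\Upsilon_\varepsilon f-\Upsilon a\|\le\eta+m_a(K\eta),\qquad\text{where }\ \eta=\|f-a\|+(2^D+1)\,\omega_a(\varepsilon).$$

The new ingredient is the sampling identity (2) below, which removes any need to examine the boundary of a configuration. The idea of bounding the error by the measure of the set where $\kappa*a$ is near a threshold is Pivato's [3, Lemma 1.6]. We prove the version we need in Step 4.

No result of [3] is used. Beyond the basic properties of the Lebesgue integral, we need only continuity of translation in $L^1$: for every $a\in L^1$, $\omega_a(\varepsilon)\to0$ as $\varepsilon\to0$ [8, Proposition 8.5].

Section 3 contains the whole proof. Section 4 gives further results that are not needed for Theorem 1.

## 3. The proof

### Proof of Theorem 2

Put $g=E_\varepsilon f$, $u=\kappa*a$ and $w=\kappa_\varepsilon*g$. Thus $\Upsilon a=F(a,u)$ and $\Upsilon_\varepsilon f=F(g,w)$.

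**Step 1: the sampling identity.** If $y$ is not on the boundary of a cell, then $x-[y]$ and $[x]-y$ both lie in the cell centred at $[x]-[y]$. Since $g$ is constant on cells and the cell boundaries are null, (1) gives
$$\kappa_\varepsilon*g(x)=\kappa*g([x])\qquad\text{for every }x.\tag{2}$$

**Step 2: $g$ is close to $a$.** The cell containing $x$ lies in $x+[-\varepsilon,\varepsilon]^D$, so
$$|E_\varepsilon a(x)-a(x)|\le\varepsilon^{-D}\int_{[-\varepsilon,\varepsilon]^D}|a(x+h)-a(x)|\,dh.$$
Integrating in $x$ gives $\|E_\varepsilon a-a\|\le2^D\omega_a(\varepsilon)$. Averaging over cells does not increase the $L^1$ norm, so
$$\|g-a\|\le\|f-a\|+2^D\omega_a(\varepsilon).\tag{3}$$

**Step 3: $w$ is uniformly close to $u$.** By (2) and (3), for every $x$,
$$|w(x)-u(x)|\le K\int|g([x]-y)-a(x-y)|\,dy\le K\bigl(\|g-a\|+\omega_a(\varepsilon)\bigr)\le K\eta.$$

**Step 4: applying the rule.** The function $F$ is affine in its first variable, with slope of absolute value at most $1$. Hence $|F(g,w)-F(a,w)|\le|g-a|$.

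At each point, $F(a,w)$ and $F(a,u)$ both lie in $[0,1]$. They are equal unless the closed interval between $u$ and $w$ contains a threshold, in which case $\operatorname{dist}(u,T)\le K\eta$ by Step 3. Therefore
$$|F(g,w)-F(a,u)|\le|g-a|+\mathbf 1_{\{\operatorname{dist}(u,T)\le K\eta\}}.$$
Integrate and use (3). ∎

### Proof of Theorem 1

Let $a$ be regular. As $\delta\downarrow0$, the sets $\{\operatorname{dist}(\kappa*a,T)\le\delta\}$ decrease to the null set $\{\kappa*a\in T\}$. For $\delta\le s_0/2$ they have finite measure, because the integrable function $\kappa*a$ is at least $s_0/2$ on them. Hence $m_a(\delta)\to0$. Since also $\omega_a(\varepsilon)\to0$, Theorem 2 gives
$$a\text{ regular},\quad\varepsilon_n\to0,\quad f_n\to a\text{ in }L^1\quad\Longrightarrow\quad\Upsilon_{\varepsilon_n}f_n\to\Upsilon a\text{ in }L^1.\tag{4}$$
Taking $f_n=a$ proves (a).

For (b), apply (4) successively at $a,\Upsilon a,\dots,\Upsilon^{P-1}a$. This gives $\Upsilon_{\varepsilon_n}^Pf_n\to\Upsilon^Pa$. On the other hand,
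$$\|\sigma^{Pv_n}f_n-\sigma^{Pv}a\|\le\|f_n-a\|+\|\sigma^{P(v_n-v)}a-a\|\to0.$$
Letting $n\to\infty$ in $\Upsilon_{\varepsilon_n}^Pf_n=\sigma^{Pv_n}f_n$ gives $\Upsilon^Pa=\sigma^{Pv}a$. ∎

The $f_n$ here are arbitrary integrable functions. The velocities $v_n$ need not be lattice vectors, since the proof never commutes $\Upsilon_{\varepsilon_n}$ with a shift.

## 4. Complements

### 4.1 The rate of convergence

Suppose that $a$ is regular, $\omega_a(\varepsilon)=O(\varepsilon)$ and $m_a(\delta)=O(\delta)$. Then Theorem 2 gives
$$\|\Upsilon_\varepsilon a-\Upsilon a\|=O(\varepsilon).$$
Thus the error is at most a constant times the reciprocal of the range of the cellular automaton.

This order cannot be improved. Take $D=1$, $\kappa=\mathbf 1_{[-1/2,1/2]}$ and $s_0<b_0<1/2$. If $J$ is an interval of length $r<1/2$, the graph of $\kappa*\mathbf 1_J$ is a trapezoid of height $r$ with sides of slope $\pm1$. Its top lies over the interval of length $1-r$ concentric with $J$.

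So if $s_0<r<b_0$, then $a=\mathbf 1_J$ satisfies $\Upsilon a=a$ at every point. Moreover $\omega_a(\varepsilon)\le2\varepsilon$, and $m_a(\delta)=4\delta$ for small $\delta$. For $J=[0,r]$, the function $a$ jumps at the centre of the cell $C_0$, on which $\Upsilon_\varepsilon a$ is constant. Hence $\|\Upsilon_\varepsilon a-\Upsilon a\|\ge\varepsilon/2$ whenever $\varepsilon\le2r$.

### 4.2 Regularity cannot be dropped from Theorem 1(b)

Keep the kernel and thresholds of the last example. Let $J_\varepsilon$ be the union of the cells contained in $[0,b_0]$. For small $\varepsilon$ this is an interval with length in $(s_0,b_0)$, so $\Upsilon$ fixes $\mathbf 1_{J_\varepsilon}$ at every point. By (2), $\Upsilon_\varepsilon$ fixes it too.

These still lifes converge in $L^1$ to $\mathbf 1_{[0,b_0]}$. But $\Upsilon$ maps that function to the indicator of an interval of length $1-b_0>b_0$, so the limit is not a still life.

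### 4.3 Varying the kernel and the thresholds

If no rate is wanted, the uniform bound in Step 3 can be replaced by convergence in $L^1$. The kernel then needs no boundedness or support assumption, and all parameters may vary at once.

**Theorem 3.** *Let $\mu_n,\mu$ be Borel probability measures on $\mathbb R^D$ with $\mu_n\to\mu$ weakly. Let $F_n$ be defined like $F$, with thresholds converging to those of $F$. Let $g_n\to a$ in $L^1$, where $0\le a\le1$ and $\lambda\{\mu*a\in T\}=0$. Then*
$$F_n(g_n,\mu_n*g_n)\to F(a,\mu*a)\quad\text{in }L^1.$$

*Proof.* Put $u_n=\mu_n*g_n$ and $u=\mu*a$. Let $\varphi\ge0$ be continuous with compact support. The nonnegative functions $\mu_n*\varphi$ converge pointwise to $\mu*\varphi$ and have the same integral as it. By dominated convergence (this is Scheffé's argument),
$$\|\mu_n*\varphi-\mu*\varphi\|=2\int(\mu*\varphi-\mu_n*\varphi)^+\to0.$$
Convolution with a probability measure does not increase the $L^1$ norm, so
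$$\|u_n-u\|\le\|g_n-a\|+2\|a-\varphi\|+\|\mu_n*\varphi-\mu*\varphi\|.$$
Since $\|a-\varphi\|$ can be made arbitrarily small, $u_n\to u$ in $L^1$.

Fix $\delta>0$, and take $n$ so large that each threshold of $F_n$ is within $\delta$ of the corresponding threshold of $F$. At any point where $|u_n-u|\le\delta$ and $\operatorname{dist}(u,T)>2\delta$, the values $u_n$ and $u$ lie on the same side of corresponding thresholds. At such a point $F_n(a,u_n)=F(a,u)$. As in Step 4, it follows that
$$|F_n(g_n,u_n)-F(a,u)|\le|g_n-a|+\delta^{-1}|u_n-u|+\mathbf 1_{\{\operatorname{dist}(u,T)\le2\delta\}}.$$
Integrate, let $n\to\infty$, and then let $\delta\to0$. The integral of the last term tends to $0$ exactly as in the proof of Theorem 1. ∎

Theorem 3 supplies the analogue of (4), which is the only property of the automata used to deduce Theorem 1. Both parts of Theorem 1 therefore hold in two further settings.

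- **General lattice rules.** Take $\mu_n$ finitely supported on $\varepsilon_n\mathbb Z^D$, and $g_n=E_{\varepsilon_n}f_n$, which tends to $a$ by (3). This covers every sequence of Larger than Life rules whose thresholds converge to those of $F$ and whose rescaled weights converge weakly to $\kappa\,d\lambda$. Equal weights on the lattice points of a ball are an example.
- **Perturbations of RealLife.** Take $g_n=f_n$ and $\mu_n=\kappa_n\,d\lambda$, where the kernels $\kappa_n$ converge to $\kappa$ in $L^1$. This recovers the continuity and perturbation results [3, Theorems 1.1, 1.3 and 1.4]. It also removes the hypothesis $\sup_n\|\kappa_n\|_\infty<\infty$ from [3, Theorem 1.4(b)].
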